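\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\tR}{\widetilde R}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}

\title{Polynomial Closure for Extended Kepler--Coulomb\\ Superintegrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Kepler--Coulomb systems in 3 dimensions are superintegrable for all rational indices $(k_1,k_2)$. Kalnins and Miller proved that the algebra of their five generators closes rationally, and attributed polynomial closure to extra discrete symmetry. We determine all constants of the motion that are polynomial in the momenta, in every dimension, for all positive real indices and all values of the coupling constants. We give an explicit basis with the exact order of each element, and prove that the full symmetry algebra always closes polynomially. In 3 dimensions this yields the exact order of superintegrability. For the 4-parameter systems worked out by Kalnins and Miller, we show that the subalgebra generated by their five symmetries closes polynomially if and only if $k_1$ is an integer. The basis and the polynomial closure persist under quantization.
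\end{abstract}

\section{Introduction}

Let $H=\sum g^{jk}p_jp_k+V(x)$ be a classical Hamiltonian in $n\ge2$ dimensions, with $\{x_j,p_j\}=1$. A \emph{symmetry} is a polynomial $F$ in the momenta, with smooth complex coefficients, such that $\{F,H\}=0$. Its \emph{order} is its degree in the momenta. The system is \emph{superintegrable} if it has $2n-1$ functionally independent symmetries. We write $\cS$ for the Poisson algebra of all symmetries.

A Poisson algebra of symmetries \emph{closes polynomially} if it is finitely generated as a commutative algebra. All iterated brackets are then polynomials in one finite list of symmetries. For an algebra stable under $p\mapsto-p$, this implies closure in the customary form. Indeed, the even elements are the invariants of a finite group and so have a finite set of generators, and double brackets and products of two brackets of these generators are again even.

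We study the Hamiltonians
\begin{equation}\label{ham}
\begin{gathered}
H=L_0=p_0^2+\frac\alpha r+\frac{L_1}{r^2},\\
L_j=p_j^2+\frac{\delta_j}{\cos^2(k_j\theta_j)}+\frac{L_{j+1}}{\sin^2(k_j\theta_j)}\quad(1\le j\le n-1),\qquad L_n=\gamma .
\end{gathered}
\end{equation}
Here $p_0,p_j$ are conjugate to $r,\theta_j$, the $k_j$ are positive real numbers, and $\alpha,\delta_j,\gamma$ are complex constants. For $n=3$, $\delta_1=\delta$, $\delta_2=\beta$ this is the 4-parameter system of Kalnins and Miller \cite{KM}, whose $\mathcal L_2,\mathcal L_3$ are our $L_1,L_2$. Their 3-parameter system is the case $\delta=0$.

When all $k_j=1$, superintegrability is due to Verrier and Evans \cite{VE} for $n=3$ and to Ballesteros and Herranz \cite{BH} in general. Polynomially closed algebras for this case were found by Tanoudis and Daskaloyannis \cite{TD} and, in all dimensions, by Latini, Marquette and Zhang \cite{LMZ}. The rational indices come from the construction of Tremblay, Turbiner and Winternitz \cite{TTW}, and superintegrability for such indices goes back to \cite{KKM10}. In two dimensions there are closed algebras and methods for lowering the order of a symmetry \cite{KM2D,LT,MP}.

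Less is known for general rational indices and $n\ge3$. In \cite{KM}, five generators are constructed and their algebra is shown to close rationally. The authors suggest that polynomial closure depends on extra discrete symmetry, and they leave open whether their generators have minimal order. The quantum sequel \cite{KKMq} obtains algebraic closure, and \cite{KKM4} finds polynomially closed subalgebras for a related 4-dimensional system. We know of no earlier determination of $\cS$ for these families.

Here we find an explicit basis of $\cS$ over $\C[L_0,\dots,L_{n-1}]$ with exact orders (Theorem~\ref{basis}), and we prove that \emph{$\cS$ closes polynomially for every system \eqref{ham}} (Theorem~\ref{closure} and Section~\ref{axial}). No discrete symmetry or genericity is assumed. For $n=3$ we find the least possible order of five independent symmetries (Theorem~\ref{order}). We also explain the rational closure seen in \cite{KM}: the Poisson algebra generated there in the 4-parameter case is finitely generated exactly when $k_1$ is an integer (Theorem~\ref{five}). Finally, the closed algebra can be quantized (Theorem~\ref{quantum}).

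Several ingredients are borrowed. The canonical form is that of Kalnins, Kress and Miller, see \cite{KKMq}. Raising and lowering symmetries, and the idea of lowering the order by subtracting and dividing, come from \cite{KM,KM2D}. Our elementary ladder functions are classical limits of hypergeometric contiguity relations, compare \cite{KN}. The order formula has the shape of the monopole formula for Coulomb branches \cite{CHZ}, and the use of lattice cones to prove finite generation is taken from that subject \cite{BFN,HS}, although we use none of its theorems.

Section~\ref{review} reviews the canonical form. In Section~\ref{ladders} we expand an arbitrary symmetry in raising and lowering symmetries. In Section~\ref{minimal} we construct the basis and prove closure. Section~\ref{threeD} treats $n=3$, and Section~\ref{quant} the quantum systems. Each numbered statement summarizes the argument that precedes it.

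\section{Review of the canonical form}\label{review}

Put $x_0=r$ and $x_j=\theta_j$, and write \eqref{ham} as $L_j=p_j^2+V_j(x_j)+f_j(x_j)L_{j+1}$ for $0\le j\le n-1$. We call this equation \emph{level $j$}. The $L_j$ are in involution. Set
\[
\delta_0=\alpha,\qquad k_0=\tfrac12\ \text{ if }\alpha\ne0,\qquad k_0=1\ \text{ if }\alpha=0 .
\]
The axially symmetric case $\gamma=\delta_{n-1}=0$ is treated in Section~\ref{axial}. Elsewhere we assume
\begin{equation}\label{norm}
\gamma\ne0,\qquad \gamma\ne\delta_{n-1}.
\end{equation}
This is only a normalization. A translation of $\theta_{n-1}$ interchanges the two constants, and if they are equal we use $\cos^{-2}t+\sin^{-2}t=4\sin^{-2}2t$ and double $k_{n-1}$.

We work on an open box in $\mathbb R^n$ on which $r$ and all the sines and cosines in \eqref{ham} are nonzero. The results then hold on any connected domain where $H$ is regular. Indeed, our basis is regular there, and a symmetry is determined by its restriction to a box, because its leading part is a Killing tensor and is determined by a finite jet.

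Let $R$ be the ring of polynomials in the momenta with smooth coefficients. Adjoin $\bu=(u_0,\dots,u_{n-1})$ with $u_j^2=-L_j$ to obtain a ring $\tR$, and fix a number $u_n$ with $u_n^2=-\gamma$. In $\tR$,
\[
p_j^2=P_j:=-u_j^2-V_j+f_ju_{j+1}^2 .
\]
So every element has a unique \emph{canonical form}: a polynomial in $\bu$ and the momenta, of degree at most one in each $p_j$. Its \emph{weight} is the total degree of this polynomial. The ring $R$ consists of the elements that are even in each of $u_0,\dots,u_{n-1}$, and on $R$ the weight is the order.

Extend $D_j=\frac12\{\,\cdot\,,L_j\}$ to $\tR$ by $D_ju_i=0$. The $D_j$ are commuting derivations, $D_n=0$, and
\begin{equation}\label{Dxi}
D_j=\xi_j+f_jD_{j+1},\qquad \xi_j(g+hp_j)=P_jh'+\tfrac12P_j'h+g'p_j .
\end{equation}
Here $g,h$ are canonical forms free of $p_j$, and the prime is $\partial/\partial x_j$ applied to their coefficients. The derivations $\xi_j$ and $D_j$ raise the weight by at most one. The symmetries are the elements of $R$ killed by $D_0$.

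\section{Raising and lowering symmetries}\label{ladders}

\subsection{Ladder functions}

When the level $j$ is fixed we drop the index and write $u=u_j$, $v=u_{j+1}$, $s=\sin k\theta$, $c=\cos k\theta$. A \emph{ladder of type $(a,b)$} is an element $W=g+hp$, with $g,h$ depending only on $x,u,v$, such that
\begin{equation}\label{lad}
\xi W=k(au-bvf)W .
\end{equation}
Types add under multiplication. A bar denotes the substitution $p\mapsto-p$, which reverses the type.

Let $\epsilon,\eta=\pm1$. At an angular level, substitution in \eqref{Dxi} shows that the following are ladders, with types given by their subscripts:
\begin{equation}\label{Z}
Z_{\epsilon\eta}=cp+\epsilon us+\frac{\eta v}s,\qquad\text{and, if }\delta=0,\quad
Z_{\epsilon0}=sp-\epsilon uc,\quad Z_{0\eta}=p+\frac{\eta vc}s .
\end{equation}
At level $0$ we have the ladders of type $(0,\eta/k)$
\begin{equation}\label{Y}
Y_\eta=\eta vp+\frac{(\eta v)^2}r-\frac\alpha2\quad(\alpha\ne0),\qquad
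Y_\eta=p+\frac{\eta v}r\quad(\alpha=0).
\end{equation}
They satisfy
\begin{gather}
Z_{\epsilon\eta}\overline{Z_{\epsilon\eta}}=(\epsilon u+\eta v)^2+\delta,\qquad
Y_\eta\overline{Y_\eta}=\begin{cases}u^2v^2+\alpha^2/4,&\alpha\ne0,\\ u^2,&\alpha=0,\end{cases}\label{norms}\\
Z_{+0}^2=-Z_{++}Z_{+-},\qquad Z_{0+}^2=Z_{++}Z_{-+}\qquad(\delta=0).\label{squares}
\end{gather}

Call $(a,b)$ \emph{admissible} at level $j$ if $a,b\in\Z$, if $a\equiv b\pmod 2$ when $\delta_j\ne0$, and if $a=0$ when $j=0$. For admissible $a,b\ge0$ put $W_{0,b}=Y_+^{kb}$ at level $0$. At an angular level define $W_{a,b}$ by the table
\[
\begin{array}{c|cc}
 & a\ge b & a\le b\\ \hline
\delta\ne0 & Z_{++}^b(Z_{++}Z_{+-})^{(a-b)/2} & Z_{++}^a(Z_{++}Z_{-+})^{(b-a)/2}\\
\delta=0 & Z_{++}^bZ_{+0}^{a-b} & Z_{++}^aZ_{0+}^{b-a}
\end{array}
\]
Extend the definition to negative $a$ or $b$ by $u\mapsto-u$ or $v\mapsto-v$. Then $W_{a,b}$ has type $(a,b)$, and $W_{-a,-b}=\pm\overline{W_{a,b}}$. The weight of $W_{a,b}$ is exactly $\max(|a|,|b|)$: it is at most this number, and by \eqref{norms} and \eqref{squares} the polynomial $W_{a,b}\overline{W_{a,b}}$ has twice this degree.

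For $\lambda=(\lambda_1,\dots,\lambda_{n-1})\in\mathbb R^{n-1}$ put $\lambda_0=\lambda_n=0$, $a_j=\lambda_j/k_j$ and $b_j=\lambda_{j+1}/k_j$. Define
\begin{equation}\label{lattice}
\Lambda=\{\lambda:\ (a_j,b_j)\text{ is admissible at level $j$ for all }0\le j\le n-1\}.
\end{equation}
This is a discrete group, stable under sign changes of the entries. For $\lambda\in\Lambda$ let $E_\lambda$ be the product over all levels of the ladders $W_{a_j,b_j}$. By \eqref{Dxi} and \eqref{lad},
\begin{equation}\label{eig}
D_jE_\lambda=\lambda_ju_jE_\lambda\qquad(0\le j\le n-1).
\end{equation}
In particular $E_\lambda$ is a constant of the motion, in general not polynomial in the momenta.

\subsection{Uniqueness of the ladder functions}\label{unique}

We now find all formal solutions of \eqref{lad} that are polynomial in $u$. Fix a level and a value $x^0$ of its coordinate. Let $K$ be an algebraic closure of $\C(v)$, so that $K=\C$ at the last level. Let $\mathcal F$ be an algebraic closure of $K((x-x^0))$. Suppose $W=g+hp\ne0$, with $g,h\in\mathcal F[u]$, satisfies \eqref{lad} for some $a,b\in K$, where $a=0$ at level $0$.

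We regard $W$ as a function on the smooth conic
\[
p^2+u^2=w,\qquad w=fv^2-V\in\mathcal F\setminus K .
\]
Its function field has commuting derivations $\partial=p^{-1}\xi$ and $\partial_u$, and both commute with the bar. The constants of $\partial$ form the field $K(u)$. To see this, treat the even and odd parts of a constant separately. An element of $\mathcal F(u)$ killed by $\partial$ has its zeros, poles and leading coefficient in $K$. If $g_1p$ is killed by $\partial$, with $0\ne g_1\in\mathcal F(u)$, then $g_1^2(w-u^2)\in K(u)$ has odd order at $u=\sqrt w\notin K$, which is impossible. In particular $W\overline W\in K[u]$, and a constant that is odd under the bar vanishes.

Put $\omega(W)=\partial_u\log(W/\overline W)$. It is odd under the bar, and
\[
\partial\,\omega(W)=\partial_u\big(2k(au-bvf)/p\big)
\]
is linear in $(a,b)$. Hence, at angular levels and at level $0$ respectively,
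\begin{equation}\label{omega}
\omega(W)=\frac{a+b}2\,\omega(Z_{++})+\frac{a-b}2\,\omega(Z_{+-}),\qquad \omega(W)=kb\,\omega(Y_+).
\end{equation}
The residue of $\omega(W)\,du$ at a point is the order of $W/\overline W$ there, an integer.

Over each value $u\in K$ lie two distinct conjugate points of the conic. Let $Z$ be one of $Z_{++},Z_{+-},Y_+$. Since $Z-\overline Z$ is a nonzero multiple of $p$, the function $Z$ vanishes at exactly one of the two points over each root of its norm \eqref{norms}. These zeros are simple if $\delta_j\neq0$. If $\delta_j=0$ there is a single zero, which is double. The norms of $Z_{++}$ and $Z_{+-}$ have no common root, because $v\ne0$ and $v^2+\delta\ne0$; at the last level this is \eqref{norm}. Thus, if $\delta_j\ne0$, the residues in \eqref{omega} show that $(a,b)$ is admissible.

If $\delta_j=0$, the residues show that $a\pm b$ are integers, or at level $0$ that $2b$ is an integer. Each $Z$ has a simple pole at both points at infinity, and the bar interchanges these points. By \eqref{omega}, $W$ has the same order at both, so it has an even number of finite zeros. These lie over $K$. On each conjugate pair their number is congruent modulo $2$ to the order of $W/\overline W$ at either point. So $(a+b)+(a-b)$ is even, or at level $0$ the integer $2b$ is even. Again $(a,b)$ is admissible.

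Now $W/W_{a,b}$ is a constant of $\partial$, so it lies in $K(u)$. By \eqref{squares} and the description of the zeros, $W_{a,b}$ and $\overline{W_{a,b}}$ have no common zero. Therefore $W/W_{a,b}$ has no finite pole.

Finally, suppose that some $W_1$ satisfies
\begin{equation}\label{jordan}
\xi W_1=k(au-bvf)W_1-fW .
\end{equation}
Then $t=W_1/W$ has $\partial t=-f/p$, so $\omega(W_{0,2})-2kv\,\partial_u(t-\bar t)$ is an odd constant and vanishes. This is impossible, since $\omega(W_{0,2})\,du$ has nonzero residues and an exact differential has none. We have proved:

\begin{lemma}\label{rigid}
If $W\ne0$ is a formal solution of \eqref{lad} as above, then $(a,b)$ is admissible, $W\in K[u]\,W_{a,b}$, and hence $|b|\le\deg_uW\overline W$. Equation \eqref{jordan} has no solution. The functions $W_{a,b}$ and $\overline{W_{a,b}}$ have no common zero.
\end{lemma}

\subsection{Expansion of an arbitrary symmetry}

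Let $j\le n-2$, and suppose $G\in\tR$ satisfies $D_jG=\lambda_ju_jG$ for a real $\lambda_j$, with $\lambda_0=0$. We claim that, for some $M$,
\begin{equation}\label{annih}
\prod_{b=-M}^M(D_{j+1}-k_jb\,u_{j+1})\,G=0 .
\end{equation}
Use the notation of level $j$ and put $D=D_{j+1}$. Write $G=g+hp$, $g=\sum_{i\le M_0}g_iu^i$, $h=\sum_{i\le M_0}h_iu^i$, where $g_i,h_i$ are free of $u$ and $p$ but may involve all other variables. The operator $D$ acts on these coefficients and commutes with $\partial/\partial x$. The hypothesis reads
\[
g'=(\lambda_ju-fD)h,\qquad (w-u^2)h'+\tfrac12w'h=(\lambda_ju-fD)g .
\]
Compare powers of $u$, starting from the top. This expresses every $g_i'$ and $h_i'$ linearly in the $g_l,h_l$, with coefficients polynomial in $v,D$ and smooth in $x$. So all Taylor coefficients of the $g_i,h_i$ at $x^0$ lie in the $\C[v,D]$-module $\mathcal N$ generated by the finitely many values $g_i(x^0),h_i(x^0)$. It has no $\C[v]$-torsion, so it embeds in the finitely generated $K[D]$-module $\mathcal N_K=K\otimes_{\C[v]}\mathcal N$.

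A surjection $\mathcal N_K\to K[D]/(D-kbv)$, with $b\in K$, maps the Taylor series of $G$ to a nonzero solution of \eqref{lad}. By Lemma~\ref{rigid}, $b$ is an integer and $|b|\le M:=2M_0+2$. A surjection onto $K[D]/(D-kbv)^2$ would give a solution of \eqref{jordan}, so none exists. By the structure theorem for $K[D]$-modules, $\mathcal N_K$ is a direct sum of modules $K[D]/(D-kbv)$ with $b\in\Z$, $|b|\le M$. Thus \eqref{annih} holds at $x=x^0$. Since $x^0$ is arbitrary and $M$ does not depend on it, the claim follows.

By Lagrange interpolation, $u_{j+1}^{2M}G$ is now a sum of eigenfunctions of $D_{j+1}$, each obtained by applying a polynomial in $D_{j+1}$ and $u_{j+1}$ to $G$. Start with a symmetry $F$ at $j=0$ and repeat. We find that $F$, multiplied by a monomial in $u_1,\dots,u_{n-1}$, is a finite sum of elements $G\in\tR$ with $D_jG=\lambda_ju_jG$ for all $j$.

Let $G\ne0$ be such an element. It satisfies \eqref{lad} at each level. Freeze the other coordinates and take the coefficient of a monomial in the other variables; Lemma~\ref{rigid} then gives $\lambda\in\Lambda$. The products $GE_{-\lambda}$ and $E_\lambda E_{-\lambda}\neq0$ have type $(0,0)$ at every level, so by the same lemma they lie in $\C[\bu]$. Hence $G=CE_\lambda$ with $C\in\C(\bu)$. An irreducible factor $\pi$ of the denominator of $C$ would divide the canonical form of $E_\lambda$, and so would divide one of its factors $W_{a_j,b_j}$. Then $\pi$ would divide one of the norms \eqref{norms}, so it would have a root $u_j\in K$. This would give a common zero of $W_{a_j,b_j}$ and its conjugate. So $C$ is a polynomial. In summary:

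\begin{lemma}\label{expand}
If $0\neq G\in\tR$ satisfies $D_jG=\lambda_ju_jG$ for all $j$, with $\lambda_j$ real and $\lambda_0=0$, then $\lambda\in\Lambda$ and $G\in\C[\bu]E_\lambda$. Every symmetry has a finite expansion
\begin{equation}\label{exp}
F=\sum_{\mu\in\Lambda}C_\mu E_\mu,\qquad C_\mu\in\C[u_0,u_1^{\pm1},\dots,u_{n-1}^{\pm1}].
\end{equation}
\end{lemma}

By \eqref{eig} the expansion is unique. We call $\{\mu:C_\mu\ne0\}$ the \emph{support} of $F$.

\section{Minimal order generators}\label{minimal}

It remains to decide which sums \eqref{exp} are polynomial in the momenta. For $\lambda\in\Lambda$ put $m_j=\gcd(b_{j-1},a_j)\ge0$, with $\gcd(0,0)=0$, and $\bu^{m}=\prod_{j=1}^{n-1}u_j^{m_j}$. Define
\begin{equation}\label{d}
d(\lambda)=\sum_{j=0}^{n-1}\max(|a_j|,|b_j|)-\sum_{j=1}^{n-1}m_j+\#\{j:\lambda_j<0\}.
\end{equation}
Each $m_j$ is a fixed positive multiple of $|\lambda_j|$. Since $|a_j|,|b_{j-1}|\ge m_j$, we have $d(\lambda)\ge\max_jm_j$, so $d$ takes each value finitely often. Let $\Lambda^+$ be the set of $\lambda\in\Lambda$ with nonnegative entries. Write $|\lambda|=(|\lambda_1|,\dots,|\lambda_{n-1}|)$ and $\|\lambda\|=\sum_j|\lambda_j|$.

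\subsection{Interpolation of ladder functions}\label{interp}

Fix a level and an admissible pair $A,B\ge0$, and treat $v$ as an indeterminate. Let $I_A=\{-A,-A+2,\dots,A\}$. We construct one polynomial in two new variables $y,z$, each of weight one, whose values include ladders of all types in $I_A\times I_B$.

Suppose first that the level is angular and $A\ge B$. Let $T=s^A$ if $A-B$ is even, and $T=s^{A-1}c$ if $A-B$ is odd, in which case $\delta=0$. We have
\begin{equation}\label{seed1}
2us=Z_{+\eta}-Z_{-\eta}\quad\text{for either $\eta$},\qquad 2uc=Z_{-0}-Z_{+0}.
\end{equation}
Given $b\in I_B$, choose a sign $\eta$ for each factor $s$ of $T$ so that the signs add up to $b$. Expanding the product writes $(2u)^AT$ as a sum of ladders of types $(a,b)$ with $a\in I_A$. For $b=B$ the term of type $(A,B)$ is $\pm W_{A,B}$, by \eqref{squares}. Put
\begin{equation}\label{G}
\cD=\xi+fz,\qquad \chi(y)=\prod_{a\in I_A}(y-kau),\qquad G(y,z)=\frac{\chi(y)-\chi(\cD)}{y-\cD}\,T .
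\end{equation}
The quotient is a homogeneous polynomial of degree $A$ in $y,u,\cD$, and it is even in $u$. At $z=kbv$, a ladder of type $(a,b)$ is an eigenfunction of $\cD$ with eigenvalue $kau$. At $y=kau$ the quotient is $\prod_{a'\ne a}(\cD-ka'u)$. So $G(kau,kbv)$ is a nonzero number times the term of type $(a,b)$ in $(2u)^AT$.

In the remaining cases we exchange the roles of $u$ and $v$:
\[
\cD=f^{-1}(y-\xi),\qquad \chi(z)=\prod_{b\in I_B}(z-kbv),\qquad G(y,z)=\frac{\chi(z)-\chi(\cD)}{z-\cD}\,T .
\]
At an angular level take $T=s^{-B}$ or $T=cs^{-B}$, according as $B-A$ is even or odd. At level $0$ take $T=r^{-kB}$. In place of \eqref{seed1} use
\begin{equation}\label{seed2}
\begin{gathered}
2v/s=Z_{\epsilon+}-Z_{\epsilon-},\qquad 2vc/s=Z_{0+}-Z_{0-},\\
2v^2/r=Y_++Y_-+\alpha\quad(\alpha\ne0),\qquad 2v/r=Y_+-Y_-\quad(\alpha=0).
\end{gathered}
\end{equation}
For each $a\in I_A$ these write $v^BT$ as a sum of ladders of types $(a,b)$ with $b\in I_B$. At $y=kau$ such a ladder is an eigenfunction of $\cD$ with eigenvalue $kbv$, and the same argument applies. In all cases we obtain:

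\begin{lemma}\label{Glemma}
The polynomial $G(y,z)$ is even in $u$ and in $v$, and has weight at most $\max(A,B)$. For $a\in I_A$, $b\in I_B$, the value $G(kau,kbv)$ is a ladder of type $(a,b)$. The value $G(kAu,kBv)$ is a nonzero numerical multiple of $W_{A,B}$.
\end{lemma}

\subsection{Construction of the polynomial symmetries}\label{construct}

Let $\lambda\in\Lambda^+$, and let $G_j$ be the polynomial of Lemma~\ref{Glemma} for level $j$ and $(A,B)=(a_j,b_j)$. Put
\[
\Phi(y_1,\dots,y_{n-1})=\prod_{j=0}^{n-1}G_j(y_j,y_{j+1}),\qquad y_0=y_n=0 .
\]
Let $\Omega_j=\{\lambda_j(1-2i/m_j):0\le i\le m_j\}$, with $\Omega_j=\{0\}$ if $\lambda_j=0$, and let $\Omega=\prod_j\Omega_j$. Since $m_j$ divides $a_j$ and $b_{j-1}$, we have $\Omega_j/k_j\subset I_{a_j}$ and $\Omega_j/k_{j-1}\subset I_{b_{j-1}}$. By Lemmas~\ref{expand} and~\ref{Glemma}, for $\mu\in\Omega$ the value $\Phi(\mu_1u_1,\dots,\mu_{n-1}u_{n-1})$ lies in $\C[\bu]E_\mu$. Define
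\begin{equation}\label{F}
F_\lambda=N_\lambda\sum_{\mu\in\Omega}\frac{\Phi(\mu_1u_1,\dots,\mu_{n-1}u_{n-1})}{\prod_{j=1}^{n-1}\ \prod_{\nu\in\Omega_j\setminus\{\mu_j\}}(\mu_j-\nu)u_j},
\end{equation}
where the number $N_\lambda\ne0$ is chosen so that the term $\mu=\lambda$ equals $\bu^{-m}E_\lambda$.

Every term is killed by $D_0$. The sum is the divided difference of $\Phi$, taken in each $y_j$ at the nodes $\nu u_j$, $\nu\in\Omega_j$. The divided difference of $y_j^e$ is the complete symmetric polynomial of degree $e-m_j$ in the nodes. This is a multiple of $u_j^{e-m_j}$, and it vanishes if $e-m_j$ is negative or odd, because $\Omega_j=-\Omega_j$. So $F_\lambda$ lies in $R$ and is a symmetry of order at most $d(\lambda)$.

For $J\subset\{j:\lambda_j>0\}$ let $\lambda^J$ be $\lambda$ with the signs in $J$ reversed, and put
\begin{equation}\label{FJ}
F_{\lambda^J}=\Big(\prod_{j\in J}\lambda_j^{-1}D_j\Big)F_\lambda .
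\end{equation}
This symmetry has order at most $d(\lambda^J)$ and support in $\Omega$. Its coefficient of $E_\lambda$ is
\begin{equation}\label{lead}
\bu^{-m}\prod_{j\in J}u_j .
\end{equation}
We have now defined $F_\lambda$ for every $\lambda\in\Lambda$, with $F_0=1$.

\subsection{Completeness}\label{complete}

Let $F\ne0$ be a symmetry of order at most $N$, with expansion \eqref{exp}. Since $F$ is even in $u_j$, the substitution $u_j\mapsto-u_j$ carries $C_\mu$ to the coefficient whose index has $\mu_j$ reversed. So the support is stable under sign changes, and we can choose $\lambda\in\Lambda^+$ in it with $\|\lambda\|$ maximal. We claim that
\begin{equation}\label{pole}
\bu^mC_\lambda\ \text{ is a polynomial of degree at most }N-d(\lambda).
\end{equation}

First we separate parities. By \eqref{exp}, the coefficients of $F$ are rational in $r$ and in the sines and cosines. If $\delta_j=0$ we may therefore apply the involution $(c,p)\mapsto(-c,-p)$ at level $j$, or $(r,p)\mapsto(-r,-p)$ if $j=0$. It preserves polynomiality in $\bu$ and multiplies $W_{a,b}$ by $(-1)^{a+b}$. If $\delta_j\ne0$, then $a+b$ is always even. So the sum $F'$ of those terms of \eqref{exp} in which every $a_j+b_j$ has the same parity as for $\lambda$ lies in $\tR$.

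Fix $j\ge1$, and let $\mu$ in the support of $F'$ agree with $\lambda$ outside the $j$th entry. Then $|\mu_j|\le\lambda_j$, and $(\lambda_j-\mu_j)/k_j$ and $(\lambda_j-\mu_j)/k_{j-1}$ are even integers. Write $\mu_j=\lambda_j(1-2t)$ with $0\le t\le1$. Then $ta_j$ and $tb_{j-1}$ are integers, so $tm_j$ is an integer and $\mu_j\in\Omega_j$. Apply to $F'$ the $m_j$ operators $D_j-\nu u_j$ with $\nu\in\Omega_j\setminus\{\lambda_j\}$. Then remove all remaining terms other than the $\lambda$ term by operators $D_i-\nu u_i$ with $i\ne j$, $\nu\ne\lambda_i$. The result lies in $\tR$, and it is $u_j^{m_j}C_\lambda E_\lambda$ times a nonzero monomial in the other $u_i$. By Lemma~\ref{expand}, $u_j^{m_j}C_\lambda$ has no pole at $u_j=0$. Hence $\bu^mC_\lambda$ is a polynomial.

Similarly, isolate the $\lambda$ term of $F$ by $M$ operators $D_i-\nu u_i$. This gives $C_\lambda E_\lambda$ times a monomial of degree $M$, and its weight is at most $N+M$. Since $E_\lambda$ has weight exactly $\sum_j\max(a_j,b_j)$, the degree bound in \eqref{pole} follows.

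The polynomial $\bu^mC_\lambda$ is even in $u_0$ and in each $u_j$ with $\lambda_j=0$. By \eqref{lead} and \eqref{pole}, there are unique polynomials $\phi_J$ in $L_0,\dots,L_{n-1}$ such that $\sum_J\phi_JF_{\lambda^J}$ has the same $\lambda$ term as $F$, and they satisfy $2\deg\phi_J+d(\lambda^J)\le N$. Subtracting this sum removes $\lambda$ and all its sign changes from the support. It alters other terms only for $\|\mu\|<\|\lambda\|$. Since $\Lambda$ is discrete, repetition reaches $0$ in finitely many steps.

The same coefficients \eqref{lead}, taken at an index of maximal $\|\lambda\|$, show that the $F_\lambda$ are linearly independent over $\C[L_0,\dots,L_{n-1}]$. We conclude:

\begin{theorem}\label{basis}
For all $n\ge2$, all $k_j>0$ and all coupling constants normalized by \eqref{norm}, the symmetries $F_\lambda$, $\lambda\in\Lambda$, form a basis of $\cS$ over $\C[L_0,\dots,L_{n-1}]$. The order of $\sum\phi_\lambda F_\lambda$ is exactly $\max\{2\deg\phi_\lambda+d(\lambda):\phi_\lambda\ne0\}$. Thus, if $\cS_N$ is the space of symmetries of order at most $N$,
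\[
\sum_{N\ge0}\dim(\cS_N/\cS_{N-1})\,t^N=\frac1{(1-t^2)^n}\sum_{\lambda\in\Lambda}t^{d(\lambda)} .
\]
\end{theorem}

If $k_j/k_{j-1}$ is irrational, then $\lambda_j=0$ on $\Lambda$, so the vector field $D_j$ kills all of $\cS$. If the ratio is rational, some $\lambda\in\Lambda$ has only its $j$th entry nonzero, and then $D_iF_\lambda\ne0$ exactly for $i=j$. So the maximal number of functionally independent symmetries is $n+\#\{j:k_j/k_{j-1}\in\mathbb Q\}$. In particular, the system is superintegrable if and only if every $k_j$ is rational.

\subsection{Polynomial closure}\label{closes}

By a \emph{cone} we mean a subset of $\Lambda^+$ defined by choosing one of the inequalities $a_j\ge b_j$, $a_j\le b_j$ for each $j$. There are finitely many cones, and they cover $\Lambda^+$. The $a_j,b_j$ are integer valued linear functions on $\Lambda$, so by Gordan's lemma each cone is a finitely generated monoid. Let $\Gamma$ be the finite set of nonzero elements that are indecomposable in some cone.

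On a cone, $m_j$ and $d$ are additive, and the table defining $W_{a,b}$ gives $E_\mu E_\nu=E_{\mu+\nu}$. Let $0\ne\lambda\in\Lambda^+\setminus\Gamma$, and write $\lambda=\mu+\nu$ with $\mu,\nu\ne0$ in one cone. Split any $J\subset\{j:\lambda_j>0\}$ into disjoint sets $J'\subset\{j:\mu_j>0\}$ and $J''\subset\{j:\nu_j>0\}$. Then $d(\lambda^J)=d(\mu^{J'})+d(\nu^{J''})$. The symmetry
\[
F_{\lambda^J}-F_{\mu^{J'}}F_{\nu^{J''}}
\]
is supported in the box $\prod_j[-\lambda_j,\lambda_j]$. By \eqref{lead} it has no term at $\lambda$, and hence none at any corner. By Section~\ref{complete} it is a combination of the $F_\rho$ with $\|\rho\|<\|\lambda\|$, with all terms of order at most $d(\lambda^J)$. Induction on $\|\lambda\|$ gives:

\begin{theorem}\label{closure}
The algebra $\cS$ is generated, as a commutative algebra, by $L_0,\dots,L_{n-1}$ and the finitely many $F_\lambda$ with $|\lambda|\in\Gamma$. A symmetry of order $N$ is a linear combination of monomials in these generators of total order at most $N$. In particular, the bracket of two generators of orders $N_1,N_2$ is such a combination with $N=N_1+N_2-1$.
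\end{theorem}

The subtraction in Section~\ref{complete} is a finite algorithm for computing these structure relations.

\subsection{The axially symmetric case}\label{axial}

Let $\gamma=\delta_{n-1}=0$ and write $\theta=\theta_{n-1}$. Instead of adjoining $u_{n-1}$, put $u_{n-1}=\mathrm ip_{n-1}$. At the last level \eqref{lad} becomes $\partial_\theta W=\mathrm i\lambda_{n-1}W$. So this level imposes no condition in \eqref{lattice}, and its factor in $E_\lambda$ is $e^{\mathrm i\lambda_{n-1}\theta}$. Lemma~\ref{rigid} is needed only at the other levels, and Lemma~\ref{expand} follows as before.

The rest of the argument requires the following changes.
\begin{itemize}
\item Evenness in $u_{n-1}$ is no longer required. Accordingly $\Lambda^+$, $|\lambda|$ and the sets $J$ refer only to the entries $j\le n-2$, and all terms with $j=n-1$ are omitted from \eqref{d}.
\item In \eqref{F} take $m_{n-1}=0$, $\Omega_{n-1}=\{\lambda_{n-1}\}$ and $G_{n-1}=e^{\mathrm i\lambda_{n-1}\theta}$. Construct $G_{n-2}$ with $B=|b_{n-2}|$. Since $G$ is even in $v$, the value $G(kAu,-kBv)$ is a nonzero multiple of $W_{A,-B}$.
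\item In proving \eqref{pole} for $j=n-1$, use $-\mathrm i\partial_\theta-\nu$ instead of $D_{n-1}-\nu u_{n-1}$. These operators separate all values of $\mu_{n-1}$ and introduce no factor $u_{n-1}$.
\item Define the cones by fixing the signs of $\lambda_{n-1}$ and of the $|a_j|-|b_j|$, $j\le n-2$.
\end{itemize}
Theorems~\ref{basis} and~\ref{closure} then hold with $L_{n-1}$ replaced by the first order symmetry $p_{n-1}$, and with one factor $1-t^2$ replaced by $1-t$. So every system \eqref{ham} closes polynomially.

\section{The 3D extended Kepler--Coulomb systems}\label{threeD}

\subsection{The order of superintegrability}

Let $n=3$, with $k_1,k_2$ rational and \eqref{norm} in force. We seek the least $N_*$ such that there are five functionally independent symmetries of order at most $N_*$, one of them $H$.

Let $\ell_j$ be the least positive common integer multiple of $k_{j-1}$ and $k_j$. Elements of $\Lambda^+$ have the form $(m_1\ell_1,m_2\ell_2)$, and we label them here by $(m_1,m_2)$. Formula \eqref{d} becomes
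\[
\Delta(m_1,m_2)=\Big(\frac{\ell_1}{k_0}-1\Big)m_1+\frac{\max(\ell_1m_1,\ell_2m_2)}{k_1}+\Big(\frac{\ell_2}{k_2}-1\Big)m_2 .
\]
This function is convex and nondecreasing in each variable. In these coordinates $2\Z^2\subset\Lambda\subset\Z^2$. So either $\Lambda=g_1\Z\times g_2\Z$ with $g_j\in\{1,2\}$, or $\Lambda$ is the centered lattice $m_1\equiv m_2\pmod2$.

For each $j=1,2$, five independent symmetries cannot all be killed by $D_j$. So there must be a basis element of order at most $N_*$ with $m_j\ne0$. Conversely, $H,L_1,L_2,F,F'$ are independent if $D_1F\,D_2F'-D_2F\,D_1F'\ne0$. For $\Lambda=g_1\Z\times g_2\Z$, monotonicity now shows that $F_{(g_1,0)},F_{(0,g_2)}$ is an optimal pair.

For the centered lattice, monotonicity and convexity give $N_*\ge\Delta(1,1)$. Equality holds if $F_{(2,0)}$ or $F_{(0,2)}$ has order at most $\Delta(1,1)$, since either can be paired with $F=F_{(1,1)}$. Otherwise $F$ is the only nonconstant basis element of order at most $\Delta(1,1)$, so $N_*>\Delta(1,1)$. We then take $F'=D_1F$. The $(0,2)$ term of the determinant is $-4\ell_1^2\ell_2u_1^2u_2$ times the product of the $(1,1)$ and $(-1,1)$ terms of $F$, so it is nonzero. Thus:

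\begin{theorem}\label{order}
If $\Lambda=g_1\Z\times g_2\Z$, then $N_*=\max\{2,\Delta(g_1,0),\Delta(0,g_2)\}$. If $\Lambda$ is centered, then $N_*=\Delta(1,1)$ when $\min\{\Delta(2,0),\Delta(0,2)\}\le\Delta(1,1)$, and $N_*=\Delta(1,1)+1$ otherwise.
\end{theorem}

In the rest of Section~\ref{threeD} we assume $\alpha\beta\ne0$. The case worked out in \cite{KM} is $k_j=\sfp_j/\sfq_j$ in lowest terms, with all four integers odd. Put $g=\gcd(\sfp_1\sfq_2,\sfp_2\sfq_1)$. Then $\ell_1=\sfp_1$, $\ell_2=\sfp_1\sfp_2/g$ and $g_2=2$, while $g_1=1$ for $\delta=0$ and $g_1=2$ for $\delta\ne0$. Hence
\[
\Delta(g_1,0)=g_1(2\sfp_1+\sfq_1-1),\qquad \Delta(0,2)=\frac{2(\sfp_1\sfq_2+\sfp_2\sfq_1)}g-2 .
\]
So the generators $\mathcal J_1$ (for $\delta=0$) and $\mathcal J_0$ (for $\delta\ne0$) of \cite{KM} have minimal order, and $\mathcal K_0$ has minimal order exactly when $g=1$.

The centered lattice occurs for other parities. For $(k_1,k_2)=(2,1)$ and $\delta\ne0$ we have $\Delta(2,0)=8$, $\Delta(0,2)=4$ and $\Delta(1,1)=5$. This system has order $5$, whereas a pair of symmetries of $\mathcal J$ and $\mathcal K$ type gives order at least $8$.

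\subsection{The algebra of the five generators}

Keep $\sfp_j,\sfq_j$ odd and let $\delta\ne0$. Let $\cP$ be the Poisson algebra generated by $H,L_1,L_2$ and the symmetries $\mathcal J_0,\mathcal K_0$ of \cite[Section~5]{KM}. Write $u=u_1$, $v=u_2$. We now use $(h,l)\in\Z^2$ to label the point $(2\sfp_1h,\,2\sfp_1\sfp_2l)$. These points form a sublattice $\Lambda'$ of index $g$ in $\Lambda$. For $h,l\ge0$ put $T_{h,l}=u^{-2h}v^{-2l}E_{(h,l)}$.

Comparison with \eqref{Z} and \eqref{Y} shows that the raising and lowering symmetries of \cite{KM} are numerical multiples of $E_{(\pm1,0)}$ and $E_{(0,\pm1)}$. So, after rescaling, $\mathcal J_0$ has support in $\{(0,0),(\pm1,0)\}$ and $(1,0)$ term $T_{1,0}$. Likewise $\mathcal K_0$ has support in $\{(0,0),(0,\pm1)\}$ and $(0,1)$ term $T_{0,1}$. Indices add under products. They also add under brackets, by the Jacobi identity and $\{E_\mu,u_j\}=-\mu_jE_\mu$.

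At level $1$ put $X=Z_{+-}$, $X'=Z_{-+}$ and $Q=XX'=-(u-v)^2-\delta$. Let $\Sigma$ be the locus $X=X'=0$ in complex phase space, that is, $p_1=0$ and $v=us^2$. It has points over the generic point of each of the two lines $Q=0$. From $\{X,u\}=-k_1(u+vf_1)X/u$ and $\{X,v\}=0$ we can compute $\{X,Q\}=X\{X,X'\}$, and we find
\begin{equation}\label{XX}
\{X,X'\}=4k_1(u-v)\ne0\quad\text{on }\Sigma .
\end{equation}
So near a generic point of $\Sigma$ the functions $X,X'$ are part of a coordinate system. There $u$, $v$, $Z_{++}$, $Z_{--}$ and the ladders of levels $0$ and $2$ are units. With $e=\sfq_1$ and $e'=\sfp_2\sfq_1\ge e$, the functions $E_{(1,0)},E_{(-1,0)},E_{(0,1)},E_{(0,-1)}$ are units times $X^e,X'^e,X'^{e'},X^{e'}$. Let $\operatorname{ord}$ denote the order of vanishing along $\Sigma$. Then $\operatorname{ord}\{F,G\}\ge\operatorname{ord}F+\operatorname{ord}G-2$, and for units $U,U'$,
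\begin{equation}\label{mono}
\{UX^aX'^b,U'X^{a'}X'^{b'}\}=UU'(ab'-a'b)\{X,X'\}X^{a+a'-1}X'^{b+b'-1}+\text{higher order terms}.
\end{equation}

\emph{Suppose $e>1$.} Put $\sigma(h,l)=(e-2)|h|+(e'-2)|l|$, a subadditive function. Consider the condition that each term of index $\mu\ne0$ has $\operatorname{ord}\ge\sigma(\mu)+2$. It holds for the five generators. It is preserved by products, and also by brackets, since the bracket with a term of index $0$ only multiplies a term by a Laurent polynomial in $u,v$ with coefficients in $\C[H]$. So it holds throughout $\cP$.

Assume that finitely many elements generate $\cP$ as a commutative algebra, and let $\mu\neq0$ lie outside their supports. Every contribution to the $\mu$ term of an element of $\cP$ then has at least two factors of nonzero index. So this term has $\operatorname{ord}\ge\sigma(\mu)+4$.

Now take the bracket of $\{\mathcal J_0,\mathcal K_0\}$ with $\mathcal K_0$ repeatedly, $N$ times. The $(1,1)$ term of $\{\mathcal J_0,\mathcal K_0\}$ begins with a unit times $X^{e-1}X'^{e'-1}$. By \eqref{mono} and induction, the $(N,N+1)$ term of the result begins with a unit times
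\[
X^{N(e-2)}X'^{\,e'+N(e'-2)},
\]
because the determinant at the next step is $(e-1)e'+N(e'-e)>0$. This term has $\operatorname{ord}=\sigma(N,N+1)+2$ for every $N$, a contradiction.

\emph{Suppose $e=1$.} Let $\cS'\supset\cP$ be the algebra of all symmetries supported in $\Lambda'$. Let $(h,l)$, with $h,l\ge0$, be a point of maximal norm in the support of an element of $\cS'$. The two coordinate lines through it contain at most $2h+1$ and $2l+1$ points of the support. As in the proof of \eqref{pole}, the $(h,l)$ term is therefore $\phi T_{h,l}$ with $\phi\in\C[H,u,v]$. Let $\mathfrak a_{h,l}$ be the set of those $\phi$ that come from elements of $\cP$ supported in $[-h,h]\times[-l,l]$. For $h,l>0$ it is an ideal, as we see by multiplying by $H$ and applying $D_1,D_2$.

We have $1\in\mathfrak a_{1,0}$ and $1\in\mathfrak a_{0,1}$. Assume $1\in\mathfrak a_{h,1}$ with $0\le h<e'$. Since $T_{1,0}T_{h,1}=QT_{h+1,1}$, multiplication by $\mathcal J_0$ gives $Q\in\mathfrak a_{h+1,1}$. The bracket with $\mathcal J_0$ gives $\phi\in\mathfrak a_{h+1,1}$, where $\{T_{1,0},T_{h,1}\}=\phi T_{h+1,1}$. Now $T_{h,1}$ is a unit times $X'^{e'-h}$, so \eqref{XX} and \eqref{mono} give
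\[
\phi\equiv4k_1(e'-h)(u-v)\pmod Q .
\]
Since $(u-v)^2\equiv-\delta\ne0$, it follows that $1\in\mathfrak a_{h+1,1}$.

The points $(1,0)$ and $(h,1)$, $0\le h\le e'$, include generators of both cones $h\ge e'l$ and $h\le e'l$ of $\Lambda'$. For each of these points choose an element of $\cP$ with $\phi=1$. Take these elements, their images under $D_1$, $D_2$, $D_1D_2$, and $H,L_1,L_2$. As in Section~\ref{closes}, polynomials in them supply every possible maximal term of an element of $\cS'$. By the subtraction of Section~\ref{complete} they generate $\cS'$, and so $\cP=\cS'$. We conclude:

\begin{theorem}\label{five}
Let $\sfp_1,\sfq_1,\sfp_2,\sfq_2$ be odd, $\alpha\beta\gamma\delta\ne0$ and $\beta\ne\gamma$. Then $\cP$ closes polynomially if and only if $k_1$ is an integer. Moreover $\cP=\cS$ if and only if $k_1$ is an integer and $\gcd(\sfp_1,\sfp_2)=1$.
\end{theorem}

\subsection{The special case $k_1=k_2=1$}

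Here $d(\lambda)=\lambda_1+\max(\lambda_1,\lambda_2)$ on $\Lambda^+$. For $\delta\ne0$ we have $\Lambda=2\Z\times2\Z$ and $\Gamma=\{(2,0),(0,2),(2,2)\}$, with orders $4,2,4$. Together with $H,L_1,L_2$ this matches the six generators of \cite{KM,TD}. The sixth was obtained in \cite{KM} by permuting Cartesian coordinates. In our construction it comes from the common edge of the two cones, which exists for all rational $k_1,k_2$.

For $\delta=0$ we have $\Lambda=\Z\times2\Z$ and $\Gamma=\{(1,0),(0,2),(1,2),(2,2)\}$, with orders $2,2,3,4$. So the full algebra of the 3-parameter system is generated by five quadratic symmetries, one cubic and one quartic, together with their images under $D_1$, $D_2$ and $D_1D_2$.

\section{The quantum systems}\label{quant}

Let $n$ be arbitrary, assume \eqref{norm}, and fix $\gamma'\in\C$. Put $p_j=\hbar\,\partial/\partial x_j$, $\kappa_0=1$ and $\kappa_j=k_j$ for $j\ge1$. Define commuting operators
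\[
\hat L_j=p_j^2+V_j+f_j\big(\hat L_{j+1}+\tfrac14\hbar^2\kappa_j^2\big),\qquad \hat L_n=\gamma+\hbar\gamma',\qquad \hat H=\hat L_0 .
\]
Because of $\gamma'$, the normalization \eqref{norm} excludes no coupling constants at a given $\hbar\ne0$. For $n=3$ and $\hbar=1$ these are the Hamiltonians of \cite{KKMq}, conjugated by $r\sin^{1/2}(k_1\theta_1)$.

At first let $\hbar$ be an indeterminate of weight one. Let $R_\hbar$ be the algebra of operators polynomial in $\hbar$ and the $p_j$, and let $\cS_\hbar$ be the commutant of $\hat H$ in it. Reduction modulo $\hbar$ and induction on the weight show that each element of $R_\hbar$ has a unique canonical form, with the $\hat L_j$ written on the right. Replace these factors by $-u_j^2$, and put $D_j=(2\hbar)^{-1}[\hat L_j,\,\cdot\,]$. Left multiplication by $\hat L_j$ is $2\hbar D_j-u_j^2$. Hence $D_j=\xi_j+f_jD_{j+1}$, where $2\hbar\xi_j$ is left multiplication by $p_j^2-P_j$. At a fixed level we now have
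\begin{equation}\label{qxi}
P=-u^2-V+f\big(v^2-\tfrac14\hbar^2\kappa^2\big),\qquad
\xi(g+hp)=Ph'+\tfrac12P'h+\tfrac\hbar2g''+\big(g'+\tfrac\hbar2h''\big)p .
\end{equation}

Put $e_\lambda(u)=\lambda u-\hbar\lambda^2/2$, and define ladders of type $(a,b)$ by $\xi W=(e_{ka}(u)-fe_{kb}(v))W$. This is equivalent to
\[
p^2W=P(u-\hbar ka,\,v-\hbar kb)\,W .
\]
So if we apply to $W$ a second ladder, with its parameters shifted in this way, we get a ladder whose type is the sum of the two types. Substitution in \eqref{qxi} shows that \eqref{Z} and \eqref{Y} remain ladders when $\eta v$ is replaced by $\eta v-\hbar\kappa/2$.

The identities \eqref{seed1} and \eqref{seed2} are unchanged, except for the one with $\alpha\ne0$. In that case $1/r$ is still a combination of $Y_+,Y_-,1$ over $\C(\hbar,v)$, as we see by eliminating $p$. Apply the factors of $T$ one at a time, with shifted parameters. This writes $T$ as a sum of ladders of the same types as in Section~\ref{interp}, with coefficients in $\C(\hbar,u,v)$.

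We can therefore repeat Sections~\ref{interp} and~\ref{construct} with the roots and nodes $kau$, $kbv$, $\mu_ju_j$ replaced by $e_{ka}(u)$, $e_{kb}(v)$, $e_{\mu_j}(u_j)$. The values of $G$ at the nodes are again ladders, so the divided difference is killed by $D_0$. It is even in each $u_j$, since $e_{-\lambda}(-u)=e_\lambda(u)$. Together with \eqref{FJ}, this gives $\hat F_\lambda\in\cS_\hbar$ of weight at most $d(\lambda)$ that reduces to $F_\lambda$ modulo $\hbar$.

Let $X\in\cS_\hbar$ have weight $N$. Its reduction is a classical symmetry of order at most $N$. Expand the reduction by Theorem~\ref{basis} or Theorem~\ref{closure}, subtract the corresponding operator from $X$, and divide by $\hbar$. The result lies in $\cS_\hbar$ and has weight at most $N-1$. By induction both spanning statements lift to $\cS_\hbar$. Linear independence holds even for numerical $\hbar\ne0$, because the principal symbols are the leading parts of the classical basis.

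It remains to compare this algebra with the full commutant at a numerical $\hbar$. Write $X=\sum_{d\le N}X_d$, with $X_d$ homogeneous of degree $d$ in the $p_j$, placed on the right. The part of degree $d+1$ of $D_0X=0$ is the Killing equation for $X_d$, with a source term that involves only the $X_{d'}$ with $d'>d$ and is polynomial in $\hbar$. The Killing equation of rank $d$ is of finite type: by differentiation it expresses all derivatives of order $d+1$ in terms of lower ones and of derivatives of the source, see \cite{Wolf}. By descending induction on $d$, the derivatives $\partial^IX_d$, $|I|\le d$, satisfy a closed linear first order system, analytic in $x$ and polynomial in $\hbar$.

Integrate this system along rays from a fixed point. The solutions of $D_0X=0$ then correspond to the initial vectors, in a fixed finite-dimensional space, that satisfy a family of linear equations polynomial in $\hbar$. For all but finitely many $\hbar$ the rank of this family is at least its rank at $\hbar=0$. For these $\hbar$ the solution space has dimension at most $\dim\cS_N$, and we have constructed that many solutions. Letting $N$ vary, we obtain:

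\begin{theorem}\label{quantum}
The $\hat F_\lambda$ form a basis of $\cS_\hbar$ as a right $\C[\hbar,\hat L_0,\dots,\hat L_{n-1}]$-module. Ordered monomials in the $\hat L_j$ and the $\hat F_\lambda$ with $|\lambda|\in\Gamma$ span $\cS_\hbar$ over $\C[\hbar]$. The commutator of two such generators, of orders $N_1,N_2$, is a combination of ordered monomials of total order less than $N_1+N_2$. These relations hold for every numerical $\hbar\ne0$. For all but countably many $\hbar$, the resulting algebra consists of all differential operators that commute with $\hat H$.
\end{theorem}

\section{Final comments}

The full symmetry algebra of a classical extended Kepler--Coulomb system closes polynomially in every dimension and for all values of the parameters. The obstruction met in \cite{KM} belongs to a subalgebra. In the setting of Theorem~\ref{five}, when $k_1$ is not an integer, no finite list of iterated brackets of the five generators closes, but finitely many further symmetries $F_\lambda$ restore closure.

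Three questions remain. We do not claim that the generating set of Theorem~\ref{closure} is always irredundant. Theorem~\ref{five} covers the 4-parameter potential with the parities treated in \cite{KM}, and we have not examined the corresponding subalgebras in the other cases. Finally, we have not determined the full quantum commutant at the exceptional values of $\hbar$. Such values do occur: if $\delta_{n-1}=0$ and $\hat L_n+\hbar^2k_{n-1}^2/4=0$, then $\partial/\partial\theta_{n-1}$ is an additional symmetry.

\end{document}
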